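\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[The gap in the zeros of paraorthogonal polynomials]{The Gap in the Zeros of non-Baxter Paraorthogonal Polynomials: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simanek's theorem on the zeros nearest to $1$ of paraorthogonal polynomials with negative, slowly decaying Verblunsky coefficients. The theorem is read off from an explicit two-sided bound on the $k$th zero, and each side of the bound follows in a few lines from the Szeg\H{o} recursion. The same method gives the exact range of the boundary parameter and applies to complex coefficients.
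\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mu$ be an infinitely supported probability measure on the unit circle $\partial\bbD$, and let $\Phi_0=1,\Phi_1,\Phi_2,\ldots$ be its monic orthogonal polynomials. With $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$, they obey the \textit{Szeg\H{o} recursion}
\begin{equation}\label{szego}
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad
\Phi_{n+1}^*(z)=\Phi_n^*(z)-\alpha_nz\Phi_n(z),
\end{equation}
where the numbers $\alpha_n\in\bbD$ are the \textit{Verblunsky coefficients} of $\mu$ (see Section 1.5 in \cite{OPUC1}). Replacing the last coefficient by a point $\beta\in\partial\bbD$ produces the \textit{paraorthogonal polynomial}
\[
\Phi_M^{(\beta)}(z)=z\Phi_{M-1}(z)-\bar\beta\,\Phi_{M-1}^*(z).
\]
It has $M$ distinct zeros on $\partial\bbD$, which we label so that
\[
0\leq\arg\zeta_1^{(M)}<\cdots<\arg\zeta_M^{(M)}<2\pi.
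\]

When $\alpha_n\equiv\alpha\in(-1,0)$, the support of $\mu$ omits the arc $|\theta|<2\arcsin|\alpha|$ (see Theorem 1.6.13 in \cite{OPUC1}). Plots and conjectures of Simon \cite{OPUC1,FineI} and of Saff and Stylianopoulos \cite{Beware} indicated that a similar gap appears in the zeros when the coefficients tend to $0$ slowly. Simanek \cite{NoBax} found the size of this gap for paraorthogonal polynomials. In his terminology, $\{\alpha_n\}_{n\geq0}$ has \textit{slow decay controlled by $f$} when the following hold:
\begin{enumerate}[(i)]
\item $f(n)=-Cn^{-b}$ with $C>0$ and $0<b<1$, or else $\sqrt n\,f^2(n-\sqrt n)\to\infty$;
\item $f$ is negative, strictly increasing, and tends to $0$;
\item $f(n-j\sqrt n)/f(n)\to1$ for each $j\in\bbN$;
\item $\alpha_n/f(n)\to1$;
\item for all large $m$, one has $\Real\alpha_n\leq f(m)$ for every $n\leq m$.
\end{enumerate}
If $f$ is given only on the integers, its arguments may be rounded in either direction. Our purpose is to give a simple proof of Theorem 1.1 of \cite{NoBax}, which we state in a slightly stronger form.

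\begin{theorem}[Simanek]\label{main}
Suppose that $\{\alpha_n\}_{n\geq0}$ is real and has slow decay controlled by $f$. Given $k\in\bbN$ and $\delta>0$, there is an $N$ such that for all $M>N$ and all $\beta=e^{i\xi}$ with $\frac\pi2\leq\xi\leq\frac{3\pi}2$,
\[
\left|\frac{\arg\zeta_k^{(M)}}{2|f(M)|}-1\right|<\delta
\qquad\text{and}\qquad
\left|\frac{2\pi-\arg\zeta_{M-k+1}^{(M)}}{2|f(M)|}-1\right|<\delta.
\]
\end{theorem}

In \cite{NoBax}, $\xi$ is a fixed point of the open interval. For the motivating example we also get an error term.

\begin{corollary}\label{power}
Let $\alpha_n=-(n+2)^{-b}$ with $0<b<1$, and let $\Real\beta\leq0$. For fixed $k$, both $\arg\zeta_k^{(M)}$ and $2\pi-\arg\zeta_{M-k+1}^{(M)}$ are equal to
\[
2M^{-b}+O\big(M^{-3b}+M^{-(1+b)/2}\big).
\]
Thus the gap around $1$ has length $(4+o(1))M^{-b}$, and the spacings next to it are $o(M^{-b})$.
\end{corollary}

The proof in \cite{NoBax} bounds the zeros from below by confining a Blaschke product to an arc. The upper bound takes most of the work. It uses the CMV matrix, two families of approximate eigenvectors, a projection argument to reach $k>1$, and an interlacing theorem to reach $\beta\neq-1$. We replace all of this by two observations about the Pr\"ufer phase at a point $e^{i\theta}$. If $\theta$ is a little less than $2|f(M)|$, the phase cannot cross $\pi/2$. If $\theta$ is a little more than $2|f(M)|$, the phase is nonnegative and gains a definite amount at each of the last steps of the recursion. This treats every $k$ and $\beta$ at once, and it uses nothing about orthogonal polynomials beyond \eqref{szego}.

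The tools are not new. The Pr\"ufer phase is a standard way to count these zeros \cite{KStoi,FineIV}. It appears in Section 4 of \cite{NoBax}, although its growth is there deduced from the CMV argument. Our lower bound is a simplified form of the invariant arc in Lemma 2.1 of \cite{NoBax}. The closest precedent for our upper bound is a later paper of Simanek \cite{Spacing}, which adds up the one-step estimate \eqref{step} below over the whole recursion. For the coefficients of Corollary \ref{power}, Theorem 2.2 of that paper bounds the gap by $(4+o(1))M^{-b}/(1-b)$. What we add is that positivity of the phase allows one to discard all but the last steps, and this gives the sharp constant. Carpentieri \cite{Carp} uses the same increasing phase maps to show that, for negative coefficients and $\beta=-1$, no gap is longer than the one around $1$. Other bounds on extreme zeros, based on chain sequences, are given in \cite{MFSRV}.

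Section \ref{key} sets up the phase and proves the two observations, and Section \ref{zeros} deduces Theorem \ref{main} and Corollary \ref{power}. Section \ref{extensions}, which is not needed for these results, treats the remaining values of $\beta$ and complex coefficients.

\section{The Phase Lemma}\label{key}

For $\alpha\in\bbD$ and $x\in\bbR$, put
\[
T_\alpha(x)=x-2\arg(1-\alpha e^{ix}),\qquad\text{so that}\qquad
e^{iT_\alpha(x)}=\frac{e^{ix}-\bar\alpha}{1-\alpha e^{ix}}.
\]
Here we take the principal argument. The map $T_\alpha$ is increasing, because $T_\alpha'(x)=(1-|\alpha|^2)/|1-\alpha e^{ix}|^2$. Since $1-\alpha e^{ix}$ lies on the circle of radius $|\alpha|$ about $1$, we have
\begin{equation}\label{step}
T_\alpha(x)\geq x-2\arcsin|\alpha|.
\end{equation}
Define the \textit{Pr\"ufer phases} by
\begin{equation}\label{phase}
\eta_0(\theta)=\theta,\qquad\eta_{n+1}(\theta)=\theta+T_{\alpha_n}(\eta_n(\theta)).
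\end{equation}
Each $\eta_n$ is continuous and strictly increasing. Induction on \eqref{szego} shows that at $z=e^{i\theta}$ we have $\Phi_n^*(z)\neq0$ and $z\Phi_n(z)/\Phi_n^*(z)=e^{i\eta_n(\theta)}$. So if $\beta=e^{i\xi}$, then $e^{i\theta}$ is a zero of $\Phi_M^{(\beta)}$ exactly when $\eta_{M-1}(\theta)\in2\pi\bbZ-\xi$.

Now let the coefficients be real. Then each $T_{\alpha_n}$ fixes the multiples of $2\pi$, so $\eta_n(0)=0$ and $\eta_n(2\pi)=2\pi(n+1)$. For $0<\xi<2\pi$, the $k$th zero is therefore determined by
\begin{equation}\label{level}
\eta_{M-1}\big(\arg\zeta_k^{(M)}\big)=2\pi k-\xi.
\end{equation}

\begin{lemma}\label{keylemma}
Let the Verblunsky coefficients be real, and let $\theta>0$.
\begin{enumerate}[(a)]
\item If $0<a<1$, $\alpha_n\leq-a$ for all $n<m$, and $\eta_m(\theta)\geq\pi/2$, then $\theta\geq2\arctan a$.
\item If $1\leq L\leq m$ and $|\alpha_n|\leq A<1$ for $m-L\leq n<m$, then $\theta\leq2\arcsin A+\eta_m(\theta)/L$.
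\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\theta<2\arctan a$. Then $\eta_0(\theta)<\pi/2$. If $n<m$ and $\eta_n(\theta)<\pi/2$, then
\[
\eta_{n+1}(\theta)<\theta+T_{\alpha_n}\Big(\frac\pi2\Big)=\theta+\frac\pi2+2\arctan\alpha_n<\frac\pi2.
\]
Hence $\eta_m(\theta)<\pi/2$, contrary to assumption.

(b) We have $\eta_{m-L}(\theta)\geq\eta_{m-L}(0)=0$. By \eqref{step}, each of the next $L$ steps of \eqref{phase} adds at least $\theta-2\arcsin A$. Hence $\eta_m(\theta)\geq L(\theta-2\arcsin A)$.
\end{proof}

\section{Locating the Zeros}\label{zeros}

Let $\frac\pi2\leq\xi\leq\frac{3\pi}2$. The right side of \eqref{level} then lies between $\pi/2$ and $2\pi k$. If $a$, $A$ and $L$ are as in Lemma \ref{keylemma} with $m=M-1$, we obtain
\begin{equation}\label{sandwich}
2\arctan a\;\leq\;\arg\zeta_k^{(M)}\;\leq\;2\arcsin A+\frac{2\pi k}{L}.
\end{equation}
The same bounds hold for $2\pi-\arg\zeta_{M-k+1}^{(M)}$. Indeed, the zeros of $\Phi_M^{(\bar\beta)}$ are the conjugates of those of $\Phi_M^{(\beta)}$, and $\bar\beta$ lies in the same half circle as $\beta$.

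\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be large. By (v) we may take $a=|f(M)|$. Let $A$ be the maximum of $|\alpha_n|$ over the window $M-1-L\leq n\leq M-2$. We choose $L$ so that, as $M\to\infty$,
\begin{equation}\label{window}
La\to\infty\qquad\text{and}\qquad f(n)/f(M)\to1\ \text{ uniformly on the window.}
\end{equation}
If $f(n)=-Cn^{-b}$, take $L=\lfloor M^{(1+b)/2}\rfloor-1$. Then \eqref{window} holds because $L/M^b\to\infty$ and $L/M\to0$. In the other case of (i), take $L=\lfloor\sqrt M\rfloor-1$. The window lies in $[M-\sqrt M,M]$, so (ii) and (iii) give the uniform convergence. Also $La^2\to\infty$ by (i) and (iii), and hence $La\to\infty$.

By (iv) and \eqref{window}, $A/a\to1$. Dividing \eqref{sandwich} by $2a$ gives
\[
\frac{\arctan a}{a}\leq\frac{\arg\zeta_k^{(M)}}{2|f(M)|}\leq\frac{\arcsin A}{a}+\frac{\pi k}{La},
\]
and likewise for $2\pi-\arg\zeta_{M-k+1}^{(M)}$. The outer expressions do not depend on $\xi$, and both tend to $1$ because $a\to0$.
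\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
Apply \eqref{sandwich} with $a=M^{-b}$, $L=\lfloor M^{(1+b)/2}\rfloor$, and $A=(M+1-L)^{-b}=M^{-b}+O(M^{-(1+b)/2})$. Then use that $\arctan t$ and $\arcsin t$ are both $t+O(t^3)$.
\end{proof}

\noindent\textit{Remark.} Condition (v) can be omitted from Theorem \ref{main}. Given $\epsilon\in(0,1)$, conditions (ii) and (iv) provide an $n_0$ such that $\alpha_n\leq-(1-\epsilon)|f(M)|$ whenever $n_0\leq n\leq M$. Since $\eta_{n_0}(\theta)<\pi/2$ for all small $\theta$, the induction in Lemma \ref{keylemma}(a) can be started at $n_0$, with $a=(1-\epsilon)|f(M)|$, once $M$ is large. The upper bound did not use (v).

\section{Extensions}\label{extensions}

We first show that when $\Real\beta>0$, a zero moves into the gap. For $\beta=1$ and real coefficients this is clear, since $1$ is itself a zero. By conjugation, it remains to consider $\Imag\beta<0$.

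\begin{theorem}\label{otherbeta}
Let $\{\alpha_n\}_{n\geq0}$ be as in Theorem \ref{main}, and let $\beta=e^{-iy}$ with $0<y<\pi/2$. Then
\[
\lim_{M\to\infty}\frac{\arg\zeta_1^{(M)}}{2|f(M)|}=\sin y.
\]
In particular, the range of $\beta$ in Theorem \ref{main} cannot be enlarged.
\end{theorem}

\begin{proof}
Take $M$ large, let $a$, $A$, $L$ be as in the proof of Theorem \ref{main}, and put $\theta=\arg\zeta_1^{(M)}$. By \eqref{level}, $\eta_{M-1}(\theta)=y$. For $0<r<1$ we have $T_{-r}(x)=x-g(r,x)$, where
\[
g(r,x)=2\arctan\frac{r\sin x}{1+r\cos x}.
\]
The function $g(r,y)$ increases with $r$, and $g(a,y)<y$. So the proof of Lemma \ref{keylemma}(a), with $y$ in place of $\pi/2$, gives $\theta\geq g(a,y)=(2+o(1))\,a\sin y$.

Next, suppose that $\theta>2A\sin y+y/L$. For $n$ in the window and $0\leq x\leq y$ we have $g(|\alpha_n|,x)\leq2A\sin y$, so $\eta_n(\theta)\geq x$ implies $\eta_{n+1}(\theta)>x+y/L$. Starting from $\eta_{M-1-L}(\theta)\geq0$, we reach $\eta_{M-1}(\theta)>y$ after $L$ steps, which is false. Hence $\theta\leq2A\sin y+y/L=(2+o(1))\,a\sin y$.
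\end{proof}

Theorem 4.1 of \cite{NoBax} allows complex coefficients, provided that a long final block of them is real. That proviso is unnecessary. The lower bound in the next theorem is essentially Lemma 2.1 of \cite{NoBax}, for which we give a direct computation.

\begin{theorem}\label{complex}
Let $0<a<1$ and $1\leq L\leq M-1$. Suppose that $\Real\alpha_n\leq-a$ for $n\leq M-2$ and that $|\alpha_n|\leq A<1$ for $M-1-L\leq n\leq M-2$. If $\beta=e^{i\xi}$ with $|\xi-\pi|<\frac\pi2-\arcsin a$, then for $1\leq k\leq M$,
\[
2\arcsin a<\arg\zeta_k^{(M)}\leq2\arcsin A+\frac{(2k+1)\pi}{L},
\]
and the same bounds hold for $2\pi-\arg\zeta_{M-k+1}^{(M)}$. Consequently, for each fixed $\xi\in(\frac\pi2,\frac{3\pi}2)$, Theorem \ref{main} remains true for complex coefficients.
\end{theorem}

\begin{proof}
Put $s=\arcsin a$ and $x=\frac\pi2+s$. If $\Real\alpha\leq-a$, then
\[
\Imag\big[e^{-is}(1-\alpha e^{ix})\big]=-a-\Real\alpha\geq0,
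\]
so $\arg(1-\alpha e^{ix})\geq s$. Thus $T_\alpha(x)\leq x-2s$, and also $T_\alpha(-x)=-T_{\bar\alpha}(x)\geq-x+2s$. By induction, $|\eta_n(\theta)|\leq x$ whenever $|\theta|\leq2s$ and $n\leq M-1$.

The assumption on $\xi$ says that $[-x,x]\subset(-\xi,2\pi-\xi)$. This interval therefore contains $\eta_{M-1}(0)$, so \eqref{level} is still valid. It also contains $\eta_{M-1}(2s)$, which gives the lower bound. For the upper bound, repeat the proof of Lemma \ref{keylemma}(b), starting from $\eta_{M-1-L}(0)\geq-\pi$.

Conjugating $\beta$ and all the $\alpha_n$ preserves the hypotheses and conjugates the zeros, which proves the statement about $\zeta_{M-k+1}^{(M)}$. The last assertion follows on choosing $a$, $A$, $L$ as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
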